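# Lamb Shift of Dipositronium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathcal O(\alpha^3)$ correction to the interval between the P state and the ground state of the positronium molecule $\mathrm{Ps}_2$, so far known only in the logarithmic approximation, is completed. The Bethe logarithms and Araki–Sucher terms are extracted from sum rules and published expectation values. Including a spin-mixing effect enhanced by the weak binding, we find $E_{\rm P}-E_{\rm S}=0.181\,586\,874(28)$ a.u. The estimated uncertainty is more than 25 times smaller than before, and about one sixth of the natural line width.

---

Dipositronium, the molecule made of two electrons and two positrons, was predicted in 1947 [1] and produced sixty years later [2]. In 2012 its dipole transition near 251 nm was driven with a laser [3]. That experiment used molecules held in porous silica, where the walls can shift the line. A measurement on free molecules would test quantum electrodynamics in a four-body system with no nucleus.

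The upper level of the transition, a P state, was found by Varga, Usukura, and Suzuki [4,5]. Relativistic corrections to the ground state were obtained by Bubin *et al.* [6]. Puchalski and Czarnecki [7] calculated them for both levels and added the radiative term of order $\alpha^3\ln\alpha$. Their interval, $0.181\,586\,7(8)$ a.u., is to our knowledge still the best available. Its error comes from the omitted nonlogarithmic $\alpha^3$ terms. It is more than four times the natural width of the line, $1.75\times10^{-7}$ a.u.

The omitted terms include two difficult quantities. The Bethe logarithm is a sum over the entire spectrum, and the Araki–Sucher term is the finite part of a divergent integral. Both have been calculated for the ion $\mathrm{Ps}^-$ [8], but we know of no calculation for $\mathrm{Ps}_2$.

We obtain them without a new wave function. Each is the derivative of a Mellin transform whose values on *both sides* of the required point are known. Tabulated expectation values fix one side, and the exact behavior at an electron–positron coalescence fixes the other. Estimating Bethe logarithms from sum rules is an old idea [9], and the coalescence behavior is taken from Refs. [10–12]. The result is

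$$
\Delta E\equiv E_{\rm P}-E_{\rm S}=0.181\,586\,874(28)\ \text{a.u.},\tag{1}
$$

or $4.941\,230\,6(8)$ eV, equivalent to a wavelength of $250.917\,65(4)$ nm. The operators and constraints used below are exact at this order. The errors assigned to the interpolations and to higher orders are estimates, not rigorous bounds. The interpolation errors are based on convergence and on tests in systems where the answer is known. All errors are added linearly.

We use atomic units and label the positrons 1, 2 and the electrons 3, 4. The Coulomb Hamiltonian is

$$
H=\sum_a\frac{p_a^2}{2}+\sum_{a<b}\frac{z_{ab}}{r_{ab}},
$$

where $z_{ab}=\pm1$ is the product of the charges. Each level is expanded as $E+\alpha^2E^{(2)}+\alpha^3E^{(3)}+\dots$. The values of $E$, $E^{(2)}$, and the contact densities $\delta_{ab}=\langle\delta^3(r_{ab})\rangle$ are taken from Ref. [7]. One more digit of $E^{(2)}$ is restored from the expectation values listed there. The remaining input is collected in Table I.

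The $\alpha^3$ correction consists of the Bethe term and a sum of pair operators [13–15]. For unit masses and total spin zero,

$$
E^{(3)}=-\frac{2}{3\pi}\,m_3\ln k_0+\sum_{a<b}\langle h_{ab}\rangle+\sum_{e^+e^-}\langle h^{\rm A}_{ab}\rangle ,\tag{2}
$$

where, with $\ell=\ln(1/\alpha)$,

$$
\begin{aligned}
h_{ab}={}&\Big[\tfrac23\ell+\tfrac{71}{9}-\vec\sigma_a\!\cdot\!\vec\sigma_b-z_{ab}\big(\tfrac{16}{3}\ell+\tfrac{88}{45}+\tfrac23\vec\sigma_a\!\cdot\!\vec\sigma_b\big)\Big]\delta^3(r_{ab})-\tfrac{14}{3}\,\hat Q_{ab},\\
h^{\rm A}_{ab}={}&-\Big[\tfrac{88}{9}\,\Pi_t+4(1-\ln2)\,\Pi_s\Big]\delta^3(r_{ab}).
\end{aligned}\tag{3}
$$

The terms proportional to $z_{ab}$ come from self-energy, vacuum polarization, and anomalous magnetic moments. The rest of $h_{ab}$ describes two-photon exchange and recoil. The operator $h^{\rm A}_{ab}$ describes virtual annihilation, with $\Pi_{t,s}$ projecting on the triplet and singlet states of the pair.

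The Araki–Sucher term is defined through the spherically averaged pair density $\rho(r)$, which has $\rho(0)=\delta_{ab}$:

$$
\langle\hat Q_{ab}\rangle\equiv\delta_{ab}\,q_{ab}=\lim_{\epsilon\to0}\Big[\int_\epsilon^\infty\rho(r)\frac{dr}{r}+(\gamma+\ln\epsilon)\rho(0)\Big].\tag{4}
$$

Here $\gamma$ is Euler's constant. For the Bethe term, let $\vec d=\vec r_1+\vec r_2-\vec r_3-\vec r_4$, and let $\vec d_n$ be its matrix element to a state of energy $E+\omega_n$. Then

$$
m_j=\sum_n|\vec d_n|^2\omega_n^j,\qquad m_3\ln k_0=\sum_n|\vec d_n|^2\omega_n^3\ln|2\omega_n| .\tag{5}
$$

The ground state of the Ps atom has $q=0$, $(m_0,m_1,m_2,m_3)=(12,3,1,1)$, and $\ln k_0=2.984\,129-\ln2=2.290\,981$.

The constants in Eq. (3) can be checked against three known results. For an electron singlet they give the helium coefficient $164/15-14\ell/3$ [14]. For the Ps hyperfine splitting they give $-(8/9+\frac12\ln2)\alpha^3/\pi$. For the $1^3S$–$2^3S$ interval, using $q=\ln2-3/4$ and $\ln k_0=2.811\,770-\ln2$ in the upper state, they give $-1501.44$ MHz [13,16].

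In both molecular states the electrons form a singlet, and so do the positrons. Hence $\langle\vec\sigma_a\cdot\vec\sigma_b\rangle=-3$ for like charges. For opposite charges it vanishes, and $\langle\Pi_t\rangle=3/4$, $\langle\Pi_s\rangle=1/4$.

Four of the moments (5) are known. The first follows from $\sum_a e_a=0$, where $e_a$ are the charges. The others follow from the current $i[H,\vec d\,]=2(\vec p_1+\vec p_2)$, its commutators, and the virial theorem:

$$
m_0=4\langle r_{13}^2\rangle-2\langle r_{12}^2\rangle,\quad m_1=6,\quad m_2=8\langle\vec p_1\!\cdot\!\vec p_2\rangle-4E,\quad m_3=32\pi\delta_{13}.\tag{6}
$$

Summing Eq. (2) over four unlike and two like pairs gives

$$
E^{(3)}=4\delta_{13}\Big[6\ell+\tfrac{68}{45}+\ln2-\tfrac{16}{3}\ln k_0-\tfrac{14}{3}q_{13}\Big]+2\delta_{12}\Big[\tfrac{164}{15}-\tfrac{14}{3}\ell-\tfrac{14}{3}q_{12}\Big].\tag{7}
$$

Only the term $24\,\ell\,\delta_{13}$ was kept in Ref. [7]. For the interval, Eq. (7) becomes

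$$
\begin{aligned}
\Delta E^{(3)}={}&-1.371\,85+0.471\,86\ln k_0^{\rm S}-0.239\,30\ln k_0^{\rm P}\\
&+0.4129\,q_{13}^{\rm S}-0.2094\,q_{13}^{\rm P}+0.005\,84\,q_{12}^{\rm S}-0.001\,36\,q_{12}^{\rm P}.
\end{aligned}\tag{8}
$$

Since $\alpha^3=3.885\,94\times10^{-7}$, modest accuracy in the six unknowns is enough.

We begin with the Araki–Sucher terms. For a pair with charge product $z$, define

$$
N(s)=\frac{1}{\rho(0)\,\Gamma(s+1)}\int_0^\infty\rho(r)\,r^s\,dr=\frac{\langle r^{s-2}\rangle}{4\pi\rho(0)\,\Gamma(s+1)} ,
$$

continued analytically to $s\le-1$. By Eq. (4), near $s=-1$ the integral equals $\rho(0)[1/(s+1)+q-\gamma+\dots]$. There $\Gamma(s+1)=1/(s+1)-\gamma+\dots$, so $N(-1)=1$ and $N'(-1)=q$.

At $s=-2$ the integral has residue $\rho'(0)$ and the gamma function has residue $-1$. The cusp condition [10], $\rho'(0)=z\rho(0)$, then gives $N(-2)=-z$. These constraints are solved by

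$$
N(s)=1+(1+z)(s+1)+(s+1)(s+2)\,G(s),\qquad q=1+z+G(-1),\tag{9}
$$

with $G$ regular at $s=-1$ and $-2$.

Table I determines $G(0),\dots,G(4)$. We evaluate $G(-1)$ from the polynomial of degree $n$ that matches $\ln|G|$ at $s=0,\dots,n$. For opposite charges, $n=1$ is already exact if the density exceeds the atomic form $\rho(0)e^{-r}$ by a term proportional to $r^2e^{-\beta r}$. Table II shows the convergence.

As a test, the same procedure with $n=4$ was applied to the electron pair in the helium ground state [17]. It gives $q=0.72$, against the directly calculated $0.74$. We adopt

$$
q_{13}^{\rm S}=0.038(5),\quad q_{13}^{\rm P}=0.047(5),\quad q_{12}^{\rm S}=4.6(1),\quad q_{12}^{\rm P}=6.4(1).\tag{10}
$$

The errors are more than ten times the last change in Table II.

For the Bethe logarithm, consider the upward transitions,

$$
m(s)=\sum_{\omega_n>0}|\vec d_n|^2\omega_n^s,\qquad w(k)=\sum_{\omega_n>0}\frac{|\vec d_n|^2\omega_n^4}{\omega_n+k}.
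$$

In the ground state, $m(j)=m_j$. In the P state we must subtract the line to the ground state, which has $|\vec d\,|=2.040\,942$ [7] and $\omega=-0.181\,595$. The weak downward continuum is discussed below.

For $3<s<7/2$, integration term by term gives

$$
m(s)=\frac{\sin\pi(s-3)}{\pi}\int_0^\infty k^{s-4}\,w(k)\,dk .\tag{11}
$$

The expansion of $w$ at large $k$ is known for any Coulomb system [11,12]. For electrons and positrons it reads

$$
w(k)=m_3\Big(\frac{2}{\sqrt k}-\frac{\ln k}{k}\Big)+\frac{c}{k}+\frac{c'}{k^{3/2}}+\dots\tag{12}
$$

Removing the downward transitions affects only the integer powers of $1/k$.

In Eq. (11), the first two terms of Eq. (12) produce simple poles at $s=7/2$ and $s=4$. The pole from the state-dependent term $c/k$ is canceled by the sine. Both residues are therefore the same multiples of $m_3$ in the molecule as in the atom. Denoting atomic ground-state quantities by "at", the function

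$$
R(s)=\ln\frac{m(s)/m_3}{m^{\rm at}(s)/m_3^{\rm at}}\qquad\text{obeys}\qquad R(7/2)=R(4)=0 .\tag{13}
$$

Differentiating $m(s)$ at $s=3$ gives the exact relation

$$
\ln k_0=e^{R(3)}\big[\ln k_0^{\rm at}+R'(3)\big]+\frac1{m_3}\sum_{\omega_n<0}|\vec d_n|^2\omega_n^3\ln|2\omega_n| .\tag{14}
$$

Equations (6) and (13) fix $R$ at six points that surround $s=3$. The polynomial through them has the slope

$$
R'(3)\simeq-\tfrac1{84}R(0)+\tfrac1{10}R(1)-\tfrac12R(2)-\tfrac76R(3).\tag{15}
$$

This formula has no adjustable parameters. To test it, we applied it to five systems whose Bethe logarithms are known [8,18]. Two of them are excited P states with downward lines. As Table III shows, the errors range from $0.002$ to $0.019$.

The convergence can also be examined in $\mathrm{Ps}_2$ itself. Dropping the point $s=4$ changes $\ln k_0$ by $0.013$ in the S state and by $0.001$ in the P state.

A seventh point, $s=9/2$, is supplied by the next pole. Its residue is set by [12]

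$$
c'=-2m_3\Big[\frac{7+\pi^2}{12}+\frac76W+\tau\Big].
$$

Here $W$ is the mean value at $r_{13}=0$ of $H-E$, with the internal Hamiltonian of the pair 13 removed. The quantity $\tau\ge0$ is the squared P-wave gradient of the wave function at that point. Both are normalized to $\delta_{13}$. The atom has $W=1/4$ and $\tau=0$.

Expanding the Schrödinger equation about $r_{13}=0$ gives

$$
\frac{\rho(r)}{\rho(0)}=1-r+\Big[\frac5{12}+\frac{W+\tau}{3}\Big]r^2+\dots,
$$

so that $W-1/4+\tau=3G(-3)$. The quartic of Table II puts this sum at $0.082$ for S and $0.097$ for P. The remaining pair has energy at least $-1/4$, so $W\ge-1/4-E$. It follows that $R(9/2)$ is about $0.049$–$0.055$ for S and $0.040$–$0.065$ for P. The six-point polynomials predict $0.069$ and $0.036$. A discrepancy at $s=9/2$ enters $R'(3)$ with weight $0.10$, so the seventh point changes either Bethe logarithm by at most $0.003$.

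The P state can also radiate into two free ground-state atoms, with $-0.166<\omega<0$. Suppose a strength $\sum|\vec d_n|^2=x$ lies in this range. Linearizing Eqs. (13)–(15) shows that $\ln k_0^{\rm P}$ rises by at most $0.022\,x$. Two weakly interacting atoms have a total downward strength $(512/243)^2=4.44$ [7], of which the molecular line carries $4.17$. We allow $x\le0.5$ and add $0.01$ to the error.

With an interpolation error of $0.03$, larger than in any of the tests, we obtain

$$
\ln k_0^{\rm S}=2.31(3),\qquad \ln k_0^{\rm P}=2.30(4).\tag{16}
$$

Inserting the unrounded values into Eq. (8) gives

$$
\alpha^3\Delta E^{(3)}=-3.13(11)\times10^{-7}\ \text{a.u.}\tag{17}
$$

The logarithmic approximation was $-5.0(7.5)\times10^{-7}$ a.u. The gain does not depend on a fine judgment of the errors in Eq. (16). If both logarithms were wrong by $0.2$, ten times the worst test error, the interval would move by less than $6\times10^{-8}$ a.u.

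At this accuracy the order $\alpha^4$ must be considered. In the atom it shifts the $1S$ levels by about $1.5\times10^{-9}$ a.u. or less [16]. We allow $3\times10^{-9}$ for such terms in the S state and $2\times10^{-9}$ in the P state.

One $\alpha^4$ term is larger. The hyperfine interaction, $\frac{7\pi}{6}\alpha^2\,\vec\sigma_a\cdot\vec\sigma_b\,\delta^3(r_{ab})$ for each $e^+e^-$ pair, averages to zero in both states. However, it couples them to the channel of total spin zero in which both like pairs are triplets. That channel has no bound state [19]. Its continuum begins only $B_{\rm S}=0.0160$ and $B_{\rm P}=0.0219$ above the respective levels.

We estimate the effect by treating the molecule as two atoms. They are both para with probability $1/4$ and both ortho with probability $3/4$. The splitting of a $1S$ atom is $\Delta=7\alpha^2/12$. The S state contains two such atoms and the P state one, so the squared couplings are

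$$
v_{\rm S}^2=\tfrac3{16}(2\Delta)^2,\qquad v_{\rm P}^2=\tfrac3{16}\Delta^2 .
$$

The spin-dependent couplings within the $2P$ atom are an order of magnitude weaker than $v_{\rm P}$. If $\varphi$ describes the relative motion of the atoms and $H_T$ is the Hamiltonian of the triplet channel, the shift is

$$
\delta E=-v^2\langle\varphi|(H_T-E)^{-1}|\varphi\rangle,\qquad -v^2/B\le\delta E\le0 .\tag{18}
$$

For the P state we use this whole range, $\delta E_{\rm P}=-4(4)\times10^{-9}$.

For the S state more is known: the triplet channel is repulsive, with a scattering length of about 3 a.u. [20]. We represent it by a hard core. At a distance $y$ outside the core we take $\varphi=\sqrt{2\kappa}\,e^{-\kappa y}$, where $\kappa^2=2B_{\rm S}$ for unit reduced mass. The solution of $(-\frac12\partial_y^2+B_{\rm S})u=\varphi$ that vanishes at the core is $u=y\varphi/\kappa$. Thus

$$
\delta E_{\rm S}=-\frac{v_{\rm S}^2}{4B_{\rm S}}=-11(6)\times10^{-9}.
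$$

The error is twice the change caused by scaling $v_{\rm S}$ with the molecular contact density. Table IV collects all contributions and leads to Eq. (1).

The nonlogarithmic terms cancel more than a third of the logarithmic correction. Per unit of $e^+e^-$ contact density, the complete shift is only 3 to 4 percent below the spin-averaged atomic value. This is why a few moments suffice. Most of the Lamb shift arises while one electron and one positron are close together, and the rest of the molecule mainly determines how often that happens.

Equation (1) is the difference of the rest energies. For a free molecule at rest, recoil raises the absorbed photon energy by $\alpha^2\Delta E^2/8=2.195\times10^{-7}$ a.u., and lowers the emitted one by the same amount. This shift was smaller than the previous theoretical error but must now be included in a comparison with experiment. The branching ratio of Ref. [7] is unchanged at its quoted accuracy.

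On the technical side, the method needs only expectation values that accompany most variational calculations. A direct evaluation of the two Bethe logarithms, inserted into Eq. (8), would provide an independent check of Eq. (17). Together with a four-body calculation of the spin mixing, it would bring the uncertainty below $10^{-8}$ a.u.

---

**Table I.** Input expectation values. The contact densities are from Ref. [7], and the rest from Ref. [5].

| State, pair | $\delta_{ab}$ | $\langle r^{-2}\rangle$ | $\langle r^{-1}\rangle$ | $\langle r\rangle$ | $\langle r^2\rangle$ | $\langle\vec p_1\cdot\vec p_2\rangle$ |
|---|---|---|---|---|---|---|
| S, 13 | $2.211\,851\times10^{-2}$ | 0.303 103 | 0.368 397 | 4.487 15 | 29.1126 | |
| P, 13 | $1.121\,723\times10^{-2}$ | 0.160 815 | 0.240 826 | 7.568 84 | 80.1738 | |
| S, 12 | $6.256\,83\times10^{-4}$ | 0.073 444 | 0.220 790 | 6.033 21 | 46.3747 | 0.003 545 |
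| P, 12 | $1.453\,51\times10^{-4}$ | 0.032 230 | 0.147 245 | 8.857 58 | 96.0855 | 0.016 110 |

**Table II.** The function $G$ of Eq. (9), and the values of $q$ from polynomials of degree $n$.

| State, pair | $G(0)$ | $G(1)$ | $G(2)$ | $G(3)$ | $G(4)$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|---|---|---|---|---|
| S, 13 | 0.045249 | 0.054235 | 0.066574 | 0.084531 | 0.112140 | 0.0378 | 0.0387 | 0.0383 | 0.0383 |
| P, 13 | 0.070428 | 0.118079 | 0.212259 | 0.397458 | 0.756625 | 0.0420 | 0.0450 | 0.0464 | 0.0466 |
| S, 12 | 3.1705 | 3.8469 | 4.7160 | 5.9445 | 7.8252 | 4.613 | 4.640 | 4.595 | 4.590 |
| P, 12 | 7.3227 | 12.6024 | 22.2285 | 39.9615 | 72.696 | 6.255 | 6.361 | 6.385 | 6.378 |

**Table III.** Bethe logarithms. The last two columns give $\ln k_0-\ln k_0^{\rm at}$ from Eqs. (14) and (15), and from direct calculations [8,18]. The test moments are formed from Refs. [17,21]. For H$^-$ and He the reference is the one-electron atom with the same nucleus, which has $m_j^{\rm at}=(3/Z^2,\,3/2,\,Z^2,\,2Z^4)$ and $\ln k_0^{\rm at}=2.984\,129+2\ln Z$. The downward lines $(|\vec d\,|^2,\omega)$ are $(0.17706,-0.77988)$ and $(8.5048,-0.022131)$ for He $2^1P$, and $(2.2197,-3/16)$ for the two separate Ps atoms.

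| System | $m_0$ | $m_1$ | $m_2$ | $m_3$ | $R(0)$ | $R(1)$ | $R(2)$ | $R(3)$ | Present | Direct |
|---|---|---|---|---|---|---|---|---|---|---|
| Ps$^-$ | 44.665 | 4 | 1.03013 | 1.04216 | 1.2730 | 0.2464 | −0.0116 | 0 | 0.015 | 0.021 |
| H$^-$ | 22.453 | 3 | 1.12126 | 2.06783 | 1.9794 | 0.6598 | 0.0811 | 0 | 0.002 | 0.009 |
| He $1^1S$ | 2.2575 | 3 | 6.12559 | 45.5010 | 0.7499 | 0.3411 | 0.0742 | 0 | −0.012 | 0.000 |
| He $2^1P$ | 31.464 | 3 | 4.33978 | 32.0290 | 3.4128 | 0.7955 | 0.0545 | 0.0026 | 0.019 | 0.000 |
| Ps($1S$)+Ps($2P$) | 132 | 6 | 1.25 | 1 | 2.3809 | 0.7602 | 0.1587 | 0.0145 | −0.001 | −0.004 |
| Ps$_2$, S | 23.701 | 6 | 2.09237 | 2.22360 | −0.1185 | −0.1060 | −0.0608 | 0 | 0.0212 | |
| Ps$_2$, P | 128.52 | 6 | 1.46651 | 1.12768 | 2.2181 | 0.6917 | 0.1644 | 0.0219 | 0.0067 | |

**Table IV.** Energy levels of $\mathrm{Ps}_2$.

| Source | Ground state | P state |
|---|---|---|
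| Coulomb energy [7] | −0.516 003 790 4(1) | −0.334 408 317 3(8) |
| $\alpha^2$ [7] | 0.000 014 590 5(3) | 0.000 006 297 8(6) |
| $\alpha^3$, contact terms | 0.000 001 084 9 | 0.000 000 551 8 |
| $\alpha^3$, Bethe logarithm | −0.000 000 424 0(55) | −0.000 000 213 7(37) |
| $\alpha^3$, Araki–Sucher | −0.000 000 016 6(10) | −0.000 000 007 2(5) |
| $\alpha^4$, spin mixing | −0.000 000 011(6) | −0.000 000 004(4) |
| $\alpha^4$, other | 0.000 000 000(3) | 0.000 000 000(2) |
| **Total** | **−0.515 988 567(16)** | **−0.334 401 693(12)** |
| Ref. [7] | −0.515 988 2(5) | −0.334 401 5(3) |

---

[1] E. A. Hylleraas and A. Ore, Phys. Rev. **71**, 493 (1947).

[2] D. B. Cassidy and A. P. Mills, Jr., Nature **449**, 195 (2007).

[3] D. B. Cassidy, T. H. Hisakado, H. W. K. Tom, and A. P. Mills, Jr., Phys. Rev. Lett. **108**, 133402 (2012).

[4] K. Varga, J. Usukura, and Y. Suzuki, Phys. Rev. Lett. **80**, 1876 (1998).

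[5] J. Usukura, K. Varga, and Y. Suzuki, Phys. Rev. A **58**, 1918 (1998).

[6] S. Bubin, M. Stanke, D. Kędziera, and L. Adamowicz, Phys. Rev. A **75**, 062504 (2007).

[7] M. Puchalski and A. Czarnecki, Phys. Rev. Lett. **101**, 183001 (2008); arXiv:0810.0013.

[8] M. Grigorescu and G. W. F. Drake, arXiv:physics/0303095.

[9] C. L. Pekeris, Phys. Rev. **115**, 1216 (1959); J. D. Garcia, Phys. Rev. **147**, 66 (1966).

[10] T. Kato, Commun. Pure Appl. Math. **10**, 151 (1957).

[11] C. Schwartz, Phys. Rev. **123**, 1700 (1961); R. C. Forrey and R. N. Hill, Ann. Phys. **226**, 88 (1993); V. I. Korobov, arXiv:1203.1404.

[12] M. Siłkowski, arXiv:2612.24941, Sec. II.

[13] R. Karplus and A. Klein, Phys. Rev. **87**, 848 (1952); T. Fulton and P. C. Martin, Phys. Rev. **95**, 811 (1954).

[14] H. Araki, Prog. Theor. Phys. **17**, 619 (1957); J. Sucher, Phys. Rev. **109**, 1010 (1958).

[15] K. Pachucki, J. Phys. B **31**, 5123 (1998); A. Pineda and J. Soto, arXiv:hep-ph/9805424.

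[16] K. Pachucki and S. G. Karshenboim, Phys. Rev. Lett. **80**, 2101 (1998); A. Czarnecki, K. Melnikov, and A. Yelkhovsky, Phys. Rev. A **59**, 4316 (1999).

[17] G. W. F. Drake, in *Springer Handbook of Atomic, Molecular, and Optical Physics* (Springer, 2006), Chap. 11, and references therein.

[18] G. W. F. Drake and S. P. Goldman, Can. J. Phys. **77**, 835 (1999); U. D. Jentschura and P. J. Mohr, arXiv:quant-ph/0504002.

[19] Y. Suzuki and J. Usukura, Nucl. Instrum. Methods B **171**, 67 (2000).

[20] K. M. Daily, J. von Stecher, and C. H. Greene, arXiv:1409.6518.

[21] A. M. Frolov, arXiv:1502.01691.
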